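\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\sg}{\mathsf{sg}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
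\newcommand{\del}{\partial}
\newcommand{\lot}{\otimes^{\mathrm{L}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title[The Jacobian ideal and the singularity category]{The square of the Jacobian ideal annihilates the singularity category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a finitely generated algebra over a field, or an equicharacteristic complete local ring, of dimension $d$. We prove that if $R$ is unmixed, then the square of its Jacobian ideal annihilates $\Ext^{d+1}_R(-,-)$ and the singularity category of $R$. The exponent two is optimal: we construct a normal domain whose Jacobian ideal does not annihilate its singularity category. For arbitrary $R$ we give a modified Jacobian ideal whose square has the same annihilation properties and which, over a perfect field, defines the singular locus.
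\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative noetherian ring of dimension $d$. Its \emph{singularity category} $\D_{\sg}(R)$, which goes back to Buchweitz \cite{Buchweitz}, is obtained from the bounded derived category by killing the perfect complexes. The elements of $R$ that act as zero on this category form an ideal $\ann_R\D_{\sg}(R)$. It contains every element that annihilates $\Ext_R^{d+1}(-,-)$.

Suppose that $R$ is a finitely generated algebra over a field $k$, or an equicharacteristic complete local ring with residue field $k$, and let $\jac(R)$ be its Jacobian ideal. Liu \cite[Theorem 1.1]{Liu} proved that $\jac(R)$ and $\ann_R\D_{\sg}(R)$ have the same radical when $R$ is equidimensional and $k$ is perfect. Thus
\[
\jac(R)^s\subseteq\ann_R\D_{\sg}(R)
\]
for some $s$ depending on $R$. For equidimensional rings, Wang \cite{Wang} and Iyengar and Takahashi \cite{IT} had shown that some power of $\jac(R)$ annihilates $\Ext^{d+1}_R(-,-)$; see Kimura \cite{Kimura} for a study of the equidimensionality hypothesis. This article determines the best exponent.

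Wang proved that $s=1$ works for Cohen-Macaulay complete local rings, and asked whether it always does \cite[Theorem 5.3 and Question 2]{Wang}. Iyengar and Takahashi raised the problem of bounding $s$. They obtained $s=1$ when $R$ is equidimensional and
\begin{equation}\label{half}
2\depth R_\p\geq \dim R_\p\quad\text{for all }\p\in\Spec(R);
\end{equation}
see \cite[Theorem 1.2]{IT}. They also answered Wang's question negatively, by one ring with an embedded prime and another that is not equidimensional \cite[Section 5]{IT}. To our knowledge, no uniform bound on $s$ was known without \eqref{half}, and Wang's question was open for domains.

Call $R$ \emph{unmixed} if $\dim R/\p=d$ for every associated prime $\p$. Reduced equidimensional rings, and in particular domains, are unmixed. Our first result needs no condition on depths or on the field.

\begin{theorem}\label{t1} (see \ref{main})
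Let $R$ be a finitely generated algebra over a field, or an equicharacteristic complete local ring, of dimension $d$. If $R$ is unmixed, then
\[
\jac(R)^2\cdot\Ext_R^{d+1}(M,N)=0
\]
for all $R$-modules $M$ and $N$. In particular, $\jac(R)^2\subseteq \ann_R\D_{\sg}(R)$.
\end{theorem}

A version that includes mixed characteristic is Corollary \ref{mixed}. Unmixedness cannot be weakened to equidimensionality, since $s$ is then unbounded already in dimension one; see Example \ref{embedded}. The exponent cannot be lowered either.

\begin{theorem}\label{t2} (see \ref{optimal})
Let $k$ be a field of characteristic zero. There is a normal domain $R$, finitely generated over $k$, such that
\[
\jac(R)\nsubseteq\ann_R\D_{\sg}(R)
\]
and $2\depth R_\p\geq\dim R_\p-1$ for all $\p\in\Spec(R)$. If $k$ is algebraically closed, there is also a complete local normal domain with coefficient field $k$ having these properties.
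\end{theorem}

So Wang's question has a negative answer for normal domains, even with $d+1$ replaced by any larger integer, and condition \eqref{half} cannot be relaxed by one.

For rings that are not unmixed, $\jac(R)$ has to be modified. In \ref{defJ} we define an ideal $\J(R)$ from the Jacobian ideals of the unmixed parts of $R$. It equals $\jac(R)$ when $R$ is unmixed. With this ideal, Liu's theorem holds with exponent two and without equidimensionality.

\begin{theorem}\label{t3} (see \ref{main})
Let $R$ be any finitely generated algebra over a field $k$, or any equicharacteristic complete local ring with residue field $k$, and let $d=\dim R$. Then $\J(R)^2$ annihilates $\Ext_R^{d+1}(-,-)$. If $k$ is perfect, then
\[
\J(R)^2\subseteq\ann_R\D_{\sg}(R)\subseteq\sqrt{\J(R)}.
\]
\end{theorem}

All three proofs concern one extension problem. An element of the Jacobian ideal is built from homomorphisms $\omega\to R$, where $\omega$ is the canonical module, and it annihilates cohomology if these homomorphisms extend to the dualizing complex. This is a dual form of the derived Noether different of \cite{IT}. In Section \ref{s3} we use big Cohen-Macaulay algebras to show that the extensions exist after multiplication by a second element of the Jacobian ideal. Section \ref{s4} deduces Theorems \ref{t1} and \ref{t3}. In Section \ref{s5} we show that, over $\Q$, a failure to extend can be detected in the singularity category of a polynomial extension. Section \ref{s6} produces such a failure by linking a product of two K3 surfaces.

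\section{Notation and Terminology}

Rings are commutative and noetherian, except for the algebras $B$ in \ref{bigCM} and Section \ref{s3} and the finite dimensional algebras $\Gamma,\Theta$ in Section \ref{s5}. Complexes are indexed cohomologically, and $\Sigma$ is the shift.

\begin{chunk}\label{ann}
\textbf{Annihilators.} We write $\D(R)$ for the derived category and $\D^f(R)$ for its subcategory of complexes with finitely generated total cohomology. For $W\in\D^f(R)$, let $\ann_RW$ be the annihilator of the endomorphism ring of $W$ in $\D_{\sg}(R)$. Thus $r\in\ann_RW$ if and only if $r\cdot\id_W$ factors through a perfect complex in $\D^f(R)$. By definition, $\ann_R\D_{\sg}(R)=\bigcap_W\ann_RW$.

Let $F$ be a bounded above resolution of $W$ by finitely generated projective modules, and let $\xi_m\colon F\to F^{\leq -m}$ be the brutal truncation. The kernel of $\xi_m$ is perfect, and a given perfect complex has no nonzero morphism to $F^{\leq -m}$ for $m\gg0$. So $\ann_RW$ is the ascending union of the annihilators of the morphisms $\xi_m$. It follows that the ideal $\ann_RW$ commutes with flat base change.

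An element annihilating $\Ext^{d+1}_R(-,-)$ lies in $\ann_R\D_{\sg}(R)$; see \cite[Proposition 1.2]{Liu}. Conversely, if $M$ is a finitely generated module and $r\in\ann_RM$, then $r\Ext^i_R(M,M)=0$ for $i\gg0$. Taking $M=R/\p$ gives
\begin{equation}\label{sing}
\Sing(R)\subseteq V(\ann_R\D_{\sg}(R)).
\end{equation}
\end{chunk}

\begin{chunk}\label{jac}
\textbf{Jacobian ideal.} Let $R=Q/I$, where $Q$ is $k[X_1,\dots,X_n]$ or $k\llbracket X_1,\dots,X_n\rrbracket$, and set $h=n-\dim R$. The ideal $\jac(R)$ is generated by the $h\times h$ minors of the matrices $(\del f_i/\del X_j)$ with $f_1,\dots,f_h\in I$. For quotients of $R$ we use the induced presentation. If $R$ is equidimensional and $k$ is perfect, the Jacobian criterion says that $V(\jac(R))=\Sing(R)$; see the references in the proof of \cite[Corollary 4.9]{Liu}.
\end{chunk}

\begin{chunk}\label{bigCM}
\textbf{Big Cohen-Macaulay algebras.} Every complete local domain has a balanced big Cohen-Macaulay algebra, that is, an algebra on which every system of parameters is a regular sequence. This is due to Hochster and Huneke \cite{HH} in equal characteristic and to Andr\'e \cite{Andre} in mixed characteristic. Over a regular local ring such an algebra is faithfully flat \cite[6.7]{HH}. We use the following consequence.

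\emph{If $A$ is a regular local ring and $A\subseteq A_1$ is a module-finite extension, then some $A_1$-algebra $B$ is faithfully flat over $A$.}

Indeed, choose a prime of $\widehat A\otimes_AA_1$ lying over the zero ideal of $\widehat A$. The quotient by it is a complete local domain, finite over $\widehat A$, and we take for $B$ a balanced big Cohen-Macaulay algebra of this quotient.
\end{chunk}

\section{The trace and the dualizing complex}\label{s3}

The main result of this section is Proposition \ref{product}, which treats the product of two differents.

\begin{chunk}\label{base}
A \emph{regular base} of a nonzero ring $R$ is a regular domain $A\subseteq R$ of finite dimension over which $R$ is finite and torsion-free. Let $K$ be the fraction field of $A$, and set
\[
L=R\otimes_AK,\qquad D_A=\RHom_A(R,A)\in\D^f(R),\qquad \omega_A=\h^0(D_A)=\Hom_A(R,A).
\]
Decomposing $L\otimes_K\overline K$ into local rings shows that the trace of $L$ over $K$ has the form
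\begin{equation}\label{trace}
\tr_A=\sum_\sigma m_\sigma\sigma.
\end{equation}
Here $\sigma$ runs through the finitely many $K$-algebra homomorphisms $L\to\overline K$, and the $m_\sigma$ are positive integers. Since $A$ is normal, $\tr_A$ restricts to an element of $\omega_A$. Define an ideal of $R$ by
\[
\fd_A=\{\iota(\tr_A)\mid \iota\in\Hom_R(\omega_A,R)\}.
\]
\end{chunk}

The first lemma is classical; compare \cite{SS}.

\begin{lemma}\label{kahler}
One has $\Fitt_0(\Omega_{R/A})\subseteq\fd_A$.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the kernel of the multiplication $\mu\colon R\otimes_AR\to R$. The ideal $\Fitt_0(\mathcal I)$ annihilates $\mathcal I$, and its image under $\mu$ is $\Fitt_0(\mathcal I/\mathcal I^2)=\Fitt_0(\Omega_{R/A})$. So it suffices to show that $\mu(e)\in\fd_A$ whenever $e=\sum a_i\otimes b_i$ annihilates $\mathcal I$.

The map $\iota(\lambda)=\sum\lambda(a_i)b_i$ is $R$-linear because $e\mathcal I=0$. The element $\iota(\tr_A)$ is the trace of multiplication by $e$ on $L\otimes_KL$, viewed as a free module over the second factor. This multiplication is the composite of $\mu\colon L\otimes_KL\to L$ and $b\mapsto e(1\otimes b)$. Composing in the other order shows that its trace is $\mu(e)$. As $R\subseteq L$, we get $\iota(\tr_A)=\mu(e)$.
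\end{proof}

The next lemma is a variant of \cite[Theorem 2.3]{IT}, with the dualizing complex in place of the derived enveloping algebra.

\begin{lemma}\label{factor}
Let $\phi\colon D_A\to R$ be a morphism in $\D(R)$ and set $r=\h^0(\phi)(\tr_A)$. For every $R$-module $M$, the morphism $r\cdot\id_M$ factors in $\D(R)$ through the multiplication $R\lot_AM\to M$.
\end{lemma}
\begin{proof}
Since $R$ is perfect over $A$, we have morphisms
\[
M\longrightarrow\RHom_A(R,M)\cong D_A\lot_AM\xrightarrow{\ \phi\otimes1\ }R\lot_AM\longrightarrow M
\]
in $\D(R)$. The first is induced by $m\mapsto(a\mapsto am)$. The composite is natural in the module $M$, so it is multiplication by an element of $R$. To find this element, take $M=R$ and tensor with $K$. If $(e_i)$ is a basis of $L$ with dual basis $(e_i^*)$, then $1$ is sent to
\[
\sum\phi(e_i^*)e_i=\phi\Bigl(\sum e_ie_i^*\Bigr)=\phi(\tr_A)=r.\qedhere
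\]
\end{proof}

We now come to the key step. It is in the spirit of Hochster and Huneke's theorem that the Jacobian ideal consists of test elements; see \cite{Hochster}. Let $t_A\colon D_A\to\tau^{>0}D_A$ be the canonical morphism to the soft truncation.

\begin{lemma}\label{key}
The ideal $\fd_A$ annihilates $t_A$ in $\Hom_{\D(R)}(D_A,\tau^{>0}D_A)$.
\end{lemma}
\begin{proof}
Let $r=\iota(\tr_A)$ with $\iota\colon\omega_A\to R$. The Hom module in question commutes with flat base change, so we may assume that $A$ is local. Let $A_1\subseteq\overline K$ be the $A$-algebra generated by the images $\sigma(R)$ of the maps in \eqref{trace}. It is finite over $A$. Choose $B$ as in \ref{bigCM}, and set $R_B=R\otimes_AB$. It suffices to show that $r$ annihilates $t_A\otimes_AB$.

Each $\sigma$ induces a $B$-algebra homomorphism $\sigma_B\colon R_B\to B$. Let $B_\sigma$ be $B$ regarded as an $R_B$-module through $\sigma_B$, and put $E=\bigoplus_\sigma B_\sigma$. Consider the $R_B$-linear maps
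\[
R_B\longrightarrow E\longrightarrow\Hom_B(R_B,B)=\omega_A\otimes_AB\xrightarrow{\ \iota\otimes1\ }R_B,
\]
where the first is $a\mapsto(\sigma_B(a))_\sigma$ and the second is $(b_\sigma)_\sigma\mapsto\sum m_\sigma b_\sigma\sigma_B$. By \eqref{trace}, the composite is multiplication by $r$.

Apply $\RHom_B(-,B)$. We find that multiplication by $r$ on $\RHom_B(R_B,B)\cong D_A\otimes_AB$ factors in $\D(R_B)$ through $\RHom_B(E,B)$. As $E$ is free over $B$, this complex is a module placed in degree zero. It therefore has no nonzero morphism to $\tau^{>0}D_A\otimes_AB$, and the assertion follows.
\end{proof}

\begin{proposition}\label{product}
Let $A$ and $A'$ be regular bases of $R$, and let $r\in\fd_A$ and $r'\in\fd_{A'}$. For every $R$-module $M$, the morphism $rr'\cdot\id_M$ factors through the multiplication $R\lot_{A'}M\to M$.
\end{proposition}
\begin{proof}
For each prime $\p$ of $R$, both $(D_A)_\p$ and $(D_{A'})_\p$ are dualizing complexes for $R_\p$, so they are isomorphic up to a shift \cite[V.3.1]{RD}. The modules $\omega_A$ and $\omega_{A'}$ are faithful. Hence both complexes have their first nonzero cohomology in degree zero, and the shift is trivial. Thus $t_A$ and $t_{A'}$ have the same annihilator, and Lemma \ref{key} gives $rt_{A'}=0$.

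From the triangle $\omega_{A'}\to D_{A'}\to\tau^{>0}D_{A'}\to$ we get a morphism $\rho\colon D_{A'}\to\omega_{A'}$ such that $\h^0(\rho)$ is multiplication by $r$. Write $r'=\iota'(\tr_{A'})$ and apply Lemma \ref{factor} to $\iota'\rho$.
\end{proof}

\begin{corollary}\label{mixed}
Let $d=\dim R$ and let $\fd=\sum_A\Fitt_0(\Omega_{R/A})$, where $A$ runs through the regular bases of $R$. Then $\fd^2$ annihilates $\Ext_R^{d+1}(-,-)$.
\end{corollary}
\begin{proof}
A regular base $A'$ has global dimension $d$, so $R\lot_{A'}M$ is represented by a complex of projective $R$-modules in degrees $-d,\dots,0$. Apply Lemma \ref{kahler} and Proposition \ref{product}.
\end{proof}

This applies, for instance, to complete local domains of mixed characteristic, which have regular bases by Cohen's structure theorem.

\section{Annihilators of the singularity category}\label{s4}

In this section $R=Q/I$ is as in \ref{jac}, and $d=\dim R$. For an ideal $\fb$ of $R$, the annihilator $(0:\fb)$ is an $R/\fb$-module, so $\jac(R/\fb)(0:\fb)$ is a well-defined ideal of $R$.

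\begin{proposition}\label{quotient}
Let $\fb$ be an ideal such that $\overline R=R/\fb$ is nonzero and unmixed. Then $\bigl(\jac(\overline R)(0:\fb)\bigr)^2$ annihilates $\Ext^{d+1}_R(-,-)$.
\end{proposition}
\begin{proof}
We first reduce to an infinite field. Let $Q'$ be the polynomial, respectively power series, ring in the same variables over $k(t)$, and set $R'=R\otimes_QQ'$. The extension $Q\to Q'$ is flat. It splits $Q$-linearly, by applying a $k$-linear retraction $k(t)\to k$ to coefficients. Hence $\Ext_R^{d+1}(M,N)$ is an $R$-linear summand of $\Ext_{R'}^{d+1}(M\otimes_RR',N\otimes_RR')$. Dimensions and Jacobian ideals are preserved by this extension. So is unmixedness, which amounts to being torsion-free over a Noether normalization. Thus we may assume that $k$ is infinite.

Set $j=\dim\overline R$. For all $G$ in a dense open set $U$ of $j\times n$ matrices over $k$, the linear forms $GX$ generate a polynomial, respectively power series, subring $A_G\subseteq Q$ over which $\overline R$ is finite. As $\overline R$ is unmixed, $A_G$ is a regular base of it. Let $f_1,\dots,f_{n-j}\in Q$ vanish in $\overline R$. The determinant of the matrix obtained by stacking $(\del f/\del X)$ and $G$ lies in $\Fitt_0(\Omega_{\overline R/A_G})$. By Laplace expansion, it is a linear combination of the maximal minors of $(\del f/\del X)$ whose coefficients are, up to sign, the maximal minors of $G$. The latter are linearly independent as functions on $U$. With Lemma \ref{kahler} this gives
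\[
\jac(\overline R)\subseteq\sum_{G\in U}\fd_{A_G}.
\]

Now take $A,A'$ among the rings $A_G$, and take $r\in\fd_A$, $r'\in\fd_{A'}$ and $u,u'\in(0:\fb)$. Let $M$ be an $R$-module and put $\overline M=M/\fb M$. Multiplication by $uu'rr'$ on $M$ is the composite
\[
M\longrightarrow\overline M\xrightarrow{\ rr'\ }\overline M\xrightarrow{\ u'\ }\overline M\xrightarrow{\ u\ }M.
\]
By Proposition \ref{product}, the second map factors through the multiplication $\overline R\lot_{A'}\overline M\to\overline M$. Since $A'\subseteq Q$, the ring $R$ is an $A'$-algebra. The multiplication followed by $u'$ equals the composite
\[
\overline R\lot_{A'}\overline M\xrightarrow{\ u'\otimes1\ }R\lot_{A'}\overline M\longrightarrow\overline M,
\]
where $u'$ is regarded as a map $\overline R\to R$. So $uu'rr'\cdot\id_M$ factors through $R\lot_{A'}\overline M$. This is represented by a complex of projective $R$-modules in degrees $-j,\dots,0$, and $j\leq d$. The assertion follows.
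\end{proof}

\begin{chunk}\label{defJ}
Let $\mathcal M_j$ be the set of minimal primes $\p$ of $R$ with $\dim R/\p=j$. When $\mathcal M_j\neq\emptyset$, let $\fb_j$ be the kernel of $R\to\prod_{\p\in\mathcal M_j}R_\p$. The ring $R/\fb_j$ is unmixed of dimension $j$. Set
\[
\J(R)=\sum_{\mathcal M_j\neq\emptyset}\jac(R/\fb_j)\,(0:\fb_j).
\]
If $R$ is unmixed, the only term has $j=d$ and $\fb_d=0$, so $\J(R)=\jac(R)$.
\end{chunk}

The following result contains Theorems \ref{t1} and \ref{t3}.

\begin{theorem}\label{main}
The ideal $\J(R)^2$ annihilates $\Ext_R^{d+1}(-,-)$ and $\D_{\sg}(R)$. If $k$ is perfect, then
\[
V(\J(R))=\Sing(R)=V(\ann_R\D_{\sg}(R)).
\]
\end{theorem}
\begin{proof}
Let $i\neq j$. For $\p\in\mathcal M_j$ one has $(\fb_i)_\p=R_\p$, and so $(0:\fb_i)_\p=0$. Thus $(0:\fb_i)\subseteq\fb_j$, and $(0:\fb_i)(0:\fb_j)=0$. Hence $\J(R)^2$ is the sum of the squares of the terms in \ref{defJ}. The first assertion now follows from Proposition \ref{quotient} and \ref{ann}.

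Together with \eqref{sing}, it gives $\Sing(R)\subseteq V(\ann_R\D_{\sg}(R))\subseteq V(\J(R))$. Suppose that $k$ is perfect and that $R_\p$ is regular. Then $R_\p$ is a domain, so $\p$ contains a unique minimal prime, say in $\mathcal M_j$, and $(\fb_j)_\p=0$. Hence $(0:\fb_j)\nsubseteq\p$. Moreover $(R/\fb_j)_\p=R_\p$ is regular, so $\jac(R/\fb_j)\nsubseteq\p/\fb_j$ by the Jacobian criterion. Therefore $\J(R)\nsubseteq\p$.
\end{proof}

When $R$ is equidimensional and $k$ is perfect, $\jac(R)$ also defines $\Sing(R)$, so Theorem \ref{main} recovers \cite[Theorem 1.1]{Liu}. It also makes Liu's bound on generation time explicit. For Jacobian bounds under the hypothesis \eqref{half}, see Dey and Mifune \cite{DM}.

\begin{corollary}
Let $R$ be an equicharacteristic complete local ring with perfect residue field $k$ and an isolated singularity. Then $\J(R)$ contains a system of parameters $x_1,\dots,x_d$, and $k$ generates $\D_{\sg}(R)$ with generation time at most
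\[
(d-\depth R+1)\cdot\ell\ell\bigl(R/(x_1^2,\dots,x_d^2)\bigr),
\]
where $\ell\ell$ denotes Loewy length.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, $\J(R)$ contains a system of parameters, and the squares of these parameters annihilate $\D_{\sg}(R)$. Apply \cite[Theorem 1.3]{Liu}.
\end{proof}

We end this section with a variation on \cite[Example 5.1]{IT}.

\begin{example}\label{embedded}
Let $R=k\llbracket x,y\rrbracket/(x^{2m},xy)$ with $m\geq1$. This ring is equidimensional of dimension one, and $\jac(R)=(x,y)$. The subring $T=k[x]/(x^{2m})$ is also the quotient $R/(y)$. For $M=T/(x^m)$, it follows that $\Ext^i_T(M,M)\cong M$ is a $T$-linear summand of $\Ext_R^i(M,M)$ for every $i\geq0$. By \ref{ann}, $x^{m-1}\notin\ann_R\D_{\sg}(R)$. So $\jac(R)^s$ can annihilate $\D_{\sg}(R)$ only if $s\geq m$.
\end{example}

\section{Test complexes over polynomial extensions}\label{s5}

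In this section we prove a partial converse to Lemma \ref{factor}. From now on, unadorned tensor products are over $\Q$. The first result says that the diagonal bimodule of a finite dimensional algebra can be recovered from complexes over a polynomial ring.

\begin{proposition}\label{retract}
Let $\Lambda$ be a finite dimensional commutative $\Q$-algebra. There are a polynomial ring $P$ over $\Q$ and complexes $W,V\in\D^f(\Lambda\otimes P)$ such that $\Lambda$ is a direct summand of $W\lot_PV$ in $\D(\Lambda\otimes\Lambda)$.
\end{proposition}

The proof combines three known devices: Auslander's algebras of finite global dimension \cite{Auslander}, Pirashvili's vanishing argument in the theory of Mac Lane homology (see \cite{JP}), and subdivision of categories (see \cite{BK}). We give the details of the last two.

\begin{proof}
Let $\mathfrak r$ be the radical of $\Lambda$, say $\mathfrak r^t=0$, and set $\Gamma=\End_\Lambda(\bigoplus_{i=1}^t\Lambda/\mathfrak r^i)$. There is an idempotent $e$ with $e\Gamma e=\Lambda$, and $\Gamma$ has finite global dimension by \cite{Auslander}. As $\Q$ is perfect, $\Gamma$ has a finite resolution by finitely generated projective bimodules.

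Let $\CC$ be the category whose objects are the right $\Gamma$-modules $\Gamma^m$, $m\geq0$, with all homomorphisms. For functors $F\colon\CC^{\mathrm{op}}\to\mathrm{Vect}_\Q$ and $G\colon\CC\to\mathrm{Vect}_\Q$, not necessarily additive, let $\mathrm B(F,\CC,G)$ be the bar complex. Its term in degree $-j$ is
\[
\bigoplus_{c_0\to\dots\to c_j}F(c_j)\otimes G(c_0).
\]
It is exact in $F$ and in $G$ and commutes with direct sums. For $h_c=\Q[\Hom(c,-)]$, the complex $\mathrm B(F,\CC,h_c)$ is a resolution of $F(c)$. Put $F_0(c)=\Hom_\Gamma(c,\Gamma)$ and $G_0(c)=c$.

\smallskip
\emph{Step 1. Evaluation gives a quasi-isomorphism of complexes of $\Gamma$-bimodules $\mathrm B(F_0,\CC,G_0)\to\Gamma$.}

Call a functor $G$ \emph{negligible} if $\mathrm B(F_0,\CC,G)$ is acyclic. Write $h_c=h_0\oplus\bar h_c$. We have
\[
h_{c\oplus c'}=h_c\otimes h_{c'}=h_0\oplus\bar h_c\oplus\bar h_{c'}\oplus(\bar h_c\otimes\bar h_{c'}).
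\]
Since $F_0$ is additive, $h_0$ and $\bar h_c\otimes\bar h_{c'}$ are negligible. A functor vanishing at $0$ has a resolution by direct sums of functors $\bar h_c$. Hence $G_1\otimes G_2$ is negligible whenever $G_1(0)=0=G_2(0)$.

Set $\bar h=\bar h_\Gamma$. The normalized rational chain complex of the abelian group $G_0(c)$, with its degree zero term removed, is a complex of functors
\[
\cdots\longrightarrow\bar h^{\otimes3}\longrightarrow\bar h^{\otimes2}\longrightarrow\bar h\longrightarrow0.
\]
Its homology at $\bar h^{\otimes j}$ is $\bigwedge^j_\Q G_0$, a direct summand of $G_0^{\otimes j}$. For $j\geq2$, both the term and the homology are negligible. Therefore $\bar h\to G_0$ induces a quasi-isomorphism $\mathrm B(F_0,\CC,\bar h)\to\mathrm B(F_0,\CC,G_0)$. The source resolves $F_0(\Gamma)$, which evaluation identifies with $\Gamma$.

\smallskip
\emph{Step 2. Replacing $\CC$ by a poset.}

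Let $\Pi_\infty$ be the set of pairs $(S,c)$, where $S\subset\mathbb N$ is finite and nonempty and $c\colon S\to\CC$ is a functor on the ordered set $S$. Order these pairs by restriction, and let $\ell\colon\Pi_\infty\to\CC$ be the functor $(S,c)\mapsto c(\max S)$. We claim that
\[
\mathrm B(F\ell,\Pi_\infty,G\ell)\longrightarrow\mathrm B(F,\CC,G)
\]
is a quasi-isomorphism for all $F$ and $G$. By taking resolutions, we may assume that $F=\Q[\Hom(-,y)]$ and $G=h_x$. The source is then the direct sum, over all $u\colon x\to y$, of the chain complexes of the nerves of the posets
\[
\mathcal F_u=\{(\pi,a,b)\mid\pi\in\Pi_\infty,\ x\xrightarrow{a}\ell(\pi)\xrightarrow{b}y,\ ba=u\}.
\]
Here $(\pi,a,b)\leq(\pi',a',b')$ if $\pi\leq\pi'$ and the map $\ell(\pi)\to\ell(\pi')$ is compatible with $a,a',b,b'$. It suffices to show that each nonempty poset $\mathcal F_u$ has the homology of a point.

Given a finite subposet, choose $m$ larger than all elements of the sets $S$ occurring in it. For $((S,c),a,b)$ in this subposet, extend $c$ to a functor $c^+$ on $S\cup\{m\}$ by means of $b\colon c(\max S)\to y$. The map
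\[
((S,c),a,b)\longmapsto((S\cup\{m\},c^+),u,\id_y)
\]
preserves order. It dominates both the inclusion and the constant map with value $((\{m\},y),u,\id_y)$. So the inclusion is null-homotopic, and the claim follows.

\smallskip
\emph{Step 3. Passing to a polynomial ring.}

By Steps 1 and 2, a finite projective bimodule resolution of $\Gamma$ lifts to $\mathrm B(F_0\ell,\Pi_\infty,G_0\ell)$. The image of the lift lies in $\mathrm B(F_0\ell,\Pi,G_0\ell)$ for some finite subposet $\Pi$. So $\Gamma$ is a direct summand of this last complex in the derived category of bimodules.

Let $\Theta$ be the incidence algebra of $\Pi$, whose left modules are the covariant functors on $\Pi$. It has finite global dimension. Multiplying by $e$ on both sides shows that $\Lambda$ is a direct summand of $E\lot_\Theta E'$ in $\D(\Lambda\otimes\Lambda)$, where
\[
E=\bigoplus_{\pi\in\Pi}eF_0(\ell\pi)\qquad\text{and}\qquad E'=\bigoplus_{\pi\in\Pi}G_0(\ell\pi)e.
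\]

Give $P=\Q[z_\rho\mid\rho\in\Pi]$ its $\mathbb Z^\Pi$-grading. Put $m_\pi=\prod_{\rho\leq\pi}z_\rho$ and $T=\bigoplus_\pi P(\deg m_\pi)$. As $m_\pi$ divides $m_{\pi'}$ exactly when $\pi\leq\pi'$, the degree zero part of $\End_P(T)=T\otimes_PT^*$ is $\Theta$. It is a direct summand as a $\Theta$-bimodule. Set $W=E\lot_\Theta T$ and $V=T^*\lot_\Theta E'$. These lie in $\D^f(\Lambda\otimes P)$, and $W\lot_PV\cong E\lot_\Theta\End_P(T)\lot_\Theta E'$ has $E\lot_\Theta E'$ as a direct summand.
\end{proof}

\begin{chunk}\label{class}
Let $A=\Q[w_1,\dots,w_n]$ be a regular base of $R$. Write $D=D_A$, $\omega=\omega_A$ and $R^e=R\otimes R$. We regard complexes of $R$-modules as complexes of $R^e$-modules through the multiplication map. We recall a construction of the fundamental class from Hochschild homology to $\omega$. Its connection with annihilators of Ext over Gorenstein rings was announced by Buchweitz and Flenner \cite{BF}.

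The following is a case of the reduction formula of \cite{AILN}. For $V\in\D(R)$ one has $D\otimes V\cong\RHom_{A\otimes R}(R^e,A\otimes V)$, because $R$ is perfect over $A$. The $A\otimes R$-module $R$ is resolved by the Koszul complex on the elements $w_i\otimes1-1\otimes w_i$. Hence, naturally in $V$ and linearly over the second factor $R$,
\begin{equation}\label{reduction}
\RHom_{R^e}(R,D\otimes V)\cong\RHom_{A\otimes R}(R,A\otimes V)\cong\Sigma^{-n}V.
\end{equation}
For $V=R$ there is only one cohomology module, and it is annihilated by the kernel of $R^e\to R$. So we may fix an isomorphism $\RHom_{R^e}(R,D\otimes R)\cong\Sigma^{-n}R$ in $\D(R^e)$.

Define endofunctors of $\D(R^e)$ by
\[
\mathsf T(X)=\Sigma^{-n}R\lot_{R^e}X,\qquad\mathsf U(X)=\RHom_{R^e}\bigl(R,(D\otimes R)\lot_{R^e}X\bigr).
\]
Tensor evaluation gives a natural transformation $\nu\colon\mathsf T\to\mathsf U$, which is an isomorphism at $X=R^e$. By \eqref{reduction}, the functor $V\mapsto\mathsf U(R\otimes V)$ preserves direct sums, as does $V\mapsto\mathsf T(R\otimes V)$. It follows that
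\begin{equation}\label{nuiso}
\nu_X\text{ is an isomorphism for all }X\in\thick(R\otimes V)\text{ and all }V\in\D(R).
\end{equation}

We have $\mathsf U(R)=\RHom_{R^e}(R,D)$. The canonical morphism $\epsilon\colon D\to\mathsf U(R)$ is bijective on $\h^0$, because $D$ has no cohomology in negative degrees. Also $\h^0(\mathsf T(R))$ is the Hochschild homology module $\HH_n(R)$. Set
\[
\kappa=\h^0(\epsilon)^{-1}\h^0(\nu_R)\colon\HH_n(R)\longrightarrow\omega.
\]
If $R_\q$ is regular, then $R$ is perfect over $R^e$ locally at $\q$, so $\kappa_\q$ is bijective. Finally, let $\eta\in\HH_n(R)$ be the class of the Hochschild cycle
\[
\sum_{\sigma\in\mathfrak S_n}\operatorname{sgn}(\sigma)\,1\otimes w_{\sigma(1)}\otimes\dots\otimes w_{\sigma(n)}.
\]
On the regular locus, the Hochschild-Kostant-Rosenberg isomorphism \cite[3.4.4]{Loday} identifies $\HH_n(R)$ with $\Omega^n_{R/\Q}$ and $\eta$ with $dw_1\wedge\dots\wedge dw_n$.
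\end{chunk}

The main result of this section is the following.

\begin{proposition}\label{detect}
In the setting of \ref{class}, let $\Lambda$ be a finite dimensional quotient of $R$ admitting derivations $\del_1,\dots,\del_n\colon R\to\Lambda$ with $\del_i(w_j)=\delta_{ij}$. There are a polynomial ring $P$ over $\Q$ and a complex $W\in\D^f(R\otimes P)$ with the following property. If $r\in R$ lies in $\ann_{R\otimes P}W$, then there is a morphism $\phi\colon D\to\Lambda$ in $\D(R)$ such that $\h^0(\phi)$ sends $\kappa(\eta)$ to the image of $r$.
\end{proposition}
\begin{proof}
Take $P,W,V$ as in Proposition \ref{retract}. Suppose that $r\cdot\id_W$ factors through a perfect complex over $R\otimes P$. The functor $-\lot_PV\colon\D(R\otimes P)\to\D(R^e)$ sends $R\otimes P$ to $R\otimes V$. So multiplication by $r$ on the summand $\Lambda$ of $W\lot_PV$ factors through some $X\in\thick(R\otimes V)$. We obtain morphisms
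\[
R\xrightarrow{\ \alpha\ }X\xrightarrow{\ \beta\ }\Lambda
\]
in $\D(R^e)$ whose composite is $r$ times the projection.

Compute $\mathsf T(\Lambda)$ by the Hochschild complex. Since the $\del_i$ are derivations, the formula
\[
\lambda\otimes a_1\otimes\dots\otimes a_n\longmapsto\lambda\,\del_1(a_1)\cdots\del_n(a_n)
\]
defines a chain map $\chi\colon\mathsf T(\Lambda)\to\Lambda$. It sends the image of $\eta$ to $\det(\del_iw_j)=1$. Using \eqref{nuiso}, let $\phi$ be the composite
\[
D\xrightarrow{\ \epsilon\ }\mathsf U(R)\xrightarrow{\mathsf U(\alpha)}\mathsf U(X)\xrightarrow{\nu_X^{-1}}\mathsf T(X)\xrightarrow{\mathsf T(\beta)}\mathsf T(\Lambda)\xrightarrow{\ \chi\ }\Lambda.
\]
We view it in $\D(R)$ by restricting along the first factor $R\to R^e$. On $\h^0$, the map $\epsilon$ sends $\kappa(\eta)$ to $\nu_R(\eta)$. By naturality of $\nu$, the composite sends $\kappa(\eta)$ to $\chi\mathsf T(\beta\alpha)(\eta)=r$.
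\end{proof}

\section{Optimality of the exponent}\label{s6}

We prove Theorem \ref{t2} in three stages. We first construct a graded normal domain $R_0$ and a map from its canonical module that does not extend to the dualizing complex. We then make a flat base change, which supplies the derivations required in Proposition \ref{detect}. Finally we adjoin variables.

\begin{chunk}\label{link}
\textbf{A linked ring.} Let $Y\subset\mathbb P^3_\Q$ be the Fermat quartic, and let $Z=Y\times Y\subset\mathbb P^{15}_\Q$ in the Segre embedding. Write $Q/\mathfrak a$ for its homogeneous coordinate ring, where $Q$ is a polynomial ring in $16$ variables with homogeneous maximal ideal $\m$. This is the Segre product of the coordinate ring of $Y$ with itself, and it has dimension $5$.

The canonical bundle of $Z$ is trivial, so the graded canonical module of $Q/\mathfrak a$ is $Q/\mathfrak a$. By the K\"unneth formula, the only nonzero module $\h^i_\m(Q/\mathfrak a)$ with $i<5$ is
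\[
\h^3_\m(Q/\mathfrak a)=\h^2(Z,\mathcal O_Z)=\Q^2,
\]
which sits in degree zero.

Fix $\delta$ larger than the degrees of a set of generators of $\mathfrak a$, and choose general forms $f_1,\dots,f_{11}\in\mathfrak a_\delta$. Set $S=Q/(f_1,\dots,f_{11})$ and $\omega_0=\mathfrak aS$. The ring $S$ is a complete intersection with canonical module $S(a)$, where $a=11\delta-16>1$. It is reduced: by Bertini's theorem $\Proj S$ is smooth away from $Z$, and the $f_i$ generate $\mathfrak a$ at the generic point of $Z$. By duality,
\[
(0:_S\omega_0)=\Hom_S(Q/\mathfrak a,S)\cong(Q/\mathfrak a)(-a).
\]
So this ideal is generated by one form $g$ of degree $a$, and $(0:_Sg)=\omega_0$. Put
\[
R_0=S/gS,\qquad D_0=\RHom_S(R_0,S).
\]
Then $\h^0(D_0)=\omega_0$. As $S$ is reduced, the natural map $\iota\colon\omega_0\subseteq S\to R_0$ is injective.
\end{chunk}

The next lemma is a standard application of linkage; see \cite{PS}.

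\begin{lemma}\label{R0}
The ring $R_0$ is a normal domain of dimension $5$. One has $\h^i_\m(R_0)=0$ for $i\neq2,5$, and $\h^2_\m(R_0)=\Q^2$ sits in degree $a$. The only nonzero cohomology of $D_0$ besides $\omega_0$ is $\h^3(D_0)=\Q^2$, which sits in degree zero.
\end{lemma}
\begin{proof}
The exact sequence $0\to(Q/\mathfrak a)(-a)\xrightarrow{g}S\to R_0\to0$ determines $\h^i_\m(R_0)$ for $i\leq3$. The restriction map $S\to\Hom_S(gS,S)\cong gS(a)$ is surjective, so $\Ext^1_S(R_0,S)=0$. Graded local duality now gives $\h^4_\m(R_0)=0$ and the description of $D_0$. In particular, $R_0$ is Cohen-Macaulay away from $\m$ and has depth $2$ at $\m$, so it satisfies $(S_2)$.

We check that $X=\Proj R_0$ is regular in codimension one. It is smooth away from $Z$. On $Z$, the forms in $\mathfrak a_\delta$ generate the twisted conormal bundle, which has rank $11$. By Kleiman's transversality theorem \cite{Kleiman}, the determinant of the general sections $f_1,\dots,f_{11}$ defines a reduced divisor $Z_1\subset Z$, and at the generic points of $Z_1$ these sections have rank $10$. Outside $Z_1$ the $f_i$ generate the ideal of $Z$, so $X\cap Z\subseteq Z_1$.

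Consider the local ring of $\mathbb P^{15}$ at a generic point of $Z_1$. After reordering the $f_i$, the ideal of $Z$ is $(f_1,\dots,f_{10},t)$ for some $t$, and $f_{11}\equiv st$ modulo $(f_1,\dots,f_{10})$ for some $s$. Since $s$ defines $Z_1$ on $Z$, the elements $f_1,\dots,f_{10},t,s$ form a regular system of parameters. The ideal of $X$ is $(f_1,\dots,f_{10},s)$, so $X$ is regular at this point.

By Serre's criterion $R_0$ is normal. It is graded with degree zero part $\Q$, hence a domain.
\end{proof}

\begin{lemma}\label{noext}
There is no morphism $\phi\colon D_0\to R_0$ in the derived category of graded $R_0$-modules with $\h^0(\phi)=\iota$.
\end{lemma}
\begin{proof}
Suppose that $\phi$ exists. Over $S$ there is another extension of $\iota$, namely the composite $\phi_0\colon D_0\to S\to R_0$, whose first map is dual to $S\to R_0$. The difference $\phi-\phi_0$ factors through $\tau^{>0}D_0=\Sigma^{-3}\Q^2$. By Lemma \ref{R0},
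\[
\Ext^3_S(\Q,R_0)_0\cong\Ext^1_S(\Q,\h^2_\m(R_0))_0\cong\Ext_S^1(\Q,\Q)^{\oplus2}_{-a}=0,
\]
since $\Ext^1_S(\Q,\Q)$ sits in degree $-1$ and $a>1$. Hence $\phi=\phi_0$ in $\D(S)$. We now forget the grading.

Let $K$ be the Koszul complex of $g$ over $S$. For $M\in\D(R_0)$ there is a decomposition $K\otimes_SM=M\oplus\Sigma M$, natural in $M$. As $\phi$ is a morphism in $\D(R_0)$, the morphism $K\otimes_S\phi$ is diagonal for these decompositions. It equals $K\otimes_S\phi_0$, which factors through $K\otimes_SS=K$. Thus the composite
\[
\Sigma D_0\longrightarrow K\otimes_SD_0\longrightarrow K\longrightarrow K\otimes_SR_0\longrightarrow R_0
\]
is zero. Let $j\colon\Sigma D_0\to K$ be the composite of the first two arrows. The composite of the last two is the augmentation, which fits into a triangle $\Sigma\omega_0\to K\to R_0\to$. So $j$ lifts to a morphism $\Sigma D_0\to\Sigma\omega_0$.

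By naturality of the decomposition with respect to $\omega_0\to D_0$, the map $\h^{-1}(j)$ is the identity of $\omega_0=(0:_Sg)$. Therefore $\omega_0$ is a direct summand of $D_0$ in $\D(S)$, and it is a proper summand because $\h^3(D_0)\neq0$. But $S$ is Gorenstein, so $\End_{\D(S)}(D_0)\cong\End_S(R_0)=R_0$. This ring has no nontrivial idempotents, a contradiction.
\end{proof}

\begin{chunk}\label{change}
\textbf{A base change.} Choose linear coordinates $x_1,\dots,x_5,y_1,\dots,y_{11}$ of $Q$ such that $S$ is finite over $A_0=\Q[x_1,\dots,x_5]$. Then $S$ is free over $A_0$ and $\Hom_{A_0}(S,A_0)\cong S$, so we may identify $D_0$ with $\RHom_{A_0}(R_0,A_0)$. Let
\[
\Delta=\det(\del f_i/\del y_j)\in R_0.
\]
Let $F$ be a graded resolution of $D_0$ by free $R_0$-modules of finite rank. Fix $N\geq3$ larger than the degree $11(\delta-1)$ of $\Delta$ and larger than the degrees of a homogeneous basis of $F^{-1}$. Put $J=(x_1^N,\dots,x_5^N)\subseteq A_0$.

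We use a polynomial familiar from Gabber's example of a nonreduced formally unramified algebra; see \cite{MS}. Set
\[
\gamma=u^2v^2+u^5+v^5,\qquad C_0=\Q[u,v]/\bigl((\gamma_u,\gamma_v)+(u,v)^6\bigr),
\]
where $\gamma_u=2uv^2+5u^4$ and $\gamma_v=2u^2v+5v^4$. Consider the linear functional with values $-5,2,2$ on $u^2v^2,u^5,v^5$ and value $0$ on all other monomials. It vanishes on the defining ideal of $C_0$ and takes the value $-1$ on $\gamma$. So $\gamma\neq0$ in $C_0$, while $\gamma^2=0$.

Let $A$ be the polynomial ring over $\Q$ in variables $u_{ij},v_{ij}$, for $1\leq i\leq5$ and $1\leq j\leq N-1$. We also list these variables as $w_1,\dots,w_n$. Make $A$ an $A_0$-algebra by
\[
x_i\longmapsto\sum_{j=1}^{N-1}\gamma(u_{ij},v_{ij}).
\]
Let $C$ be the quotient $C_0^{\otimes5(N-1)}$ of $A$, and set
\[
R=R_0\otimes_{A_0}A,\qquad\Lambda=R_0\otimes_{A_0}C.
\]
\end{chunk}

\begin{lemma}\label{props}
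With this notation, the following hold.

(1) The map $R_0\to R$ is faithfully flat with Cohen-Macaulay fibers, and $A$ is a regular base of $R$. The ring $R\otimes k$ is a normal domain for every field $k\supseteq\Q$.

(2) There are derivations $\del_i\colon R\to\Lambda$ with $\del_i(w_j)=\delta_{ij}$.

(3) There is an $R_0$-linear map $\Lambda\to R_0/JR_0$ sending $1$ to $1$.

(4) There are a nonzero homogeneous element $\theta\in\omega_0$ and a unit $\zeta\in R$ such that $\iota(\theta)=\Delta$ and $\theta\otimes1=\zeta\kappa(\eta)$ in $\omega_A=\omega_0\otimes_{A_0}A$.
\end{lemma}
\begin{proof}
(1) The map $A_0\to A$ is a tensor product of five faithfully flat maps. The polynomials $\gamma_u$ and $\gamma_v$ are coprime, so $\gamma$ has finitely many critical points. Hence each geometric fiber of $A_0\to A$ is a product of five hypersurfaces, each of dimension at least $3$ and with finite singular locus. Such a product is normal and Cohen-Macaulay. Therefore $R$ is normal \cite[Theorem 23.9]{Matsumura}, and so is $R\otimes k$, as the characteristic is zero.

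By flatness, $R\otimes k$ is finite and torsion-free over $A\otimes k$. So each of its components meets the fiber over the origin. That fiber is the local ring $(R_0/(x_1,\dots,x_5))\otimes k$. Thus $R\otimes k$ is connected, hence a domain.

(2) The derivations $A\to C$ induced by $\del/\del w_i$ vanish on $A_0$, because $\gamma_u=\gamma_v=0$ in $C_0$. Tensor them with $R_0$.

(3) In $C$ we have $x_i^N=0$ and
\[
(x_1\cdots x_5)^{N-1}=\bigl((N-1)!\bigr)^5\prod_{i,j}\gamma(u_{ij},v_{ij})\neq0.
\]
So $A_0/J\to C$ is injective on the socle, hence injective. It splits because $A_0/J$ is self-injective. Tensor a retraction with $R_0$.

(4) We continue to write $\iota$ for the injection $\omega_A\to R$ obtained by base change. Write $R=A[y_1,\dots,y_{11}]/\mathfrak c$. The $f_i$ form a regular sequence in $\mathfrak c$, and $\iota(\omega_A)$ is the image in $R$ of the ideal $((f):\mathfrak c)$.

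Let $\q$ be a height one prime of $R$. As $R_\q$ is regular, $\mathfrak c$ is generated locally at $\q$ by a regular sequence $t_1,\dots,t_{11}$. Write $f=Ut$ for a square matrix $U$. By \cite[Corollary 2.3.10]{BH}, one has $((f):\mathfrak c)=(f,\det U)$ locally, so $\det U$ generates $\iota(\omega_A)_\q$.

The conormal sequence shows that $dw_1\wedge\dots\wedge dw_n$ is $\det(\del t/\del y)$ times a generator of $\Omega^n_{R_\q/\Q}$. This determinant is nonzero, since $R$ is generically \'etale over $A$. As $\kappa_\q$ is bijective, $\iota\kappa(\eta)$ generates the same nonzero ideal of $R_\q$ as
\[
\det U\cdot\det(\del t/\del y)=\Delta.
\]
This holds for every $\q$ of height one, and $R$ is normal. So $\Delta=\zeta\,\iota\kappa(\eta)$ for a unit $\zeta$. By faithful flatness, $\Delta\in\iota(\omega_0)R\cap R_0=\iota(\omega_0)$. Take $\theta=\iota^{-1}(\Delta)$.
\end{proof}

\begin{theorem}\label{optimal}
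There is a polynomial ring $P$ over $\Q$ such that, for every field $k$ of characteristic zero, the normal domain $\mathcal R=R\otimes P\otimes k$ satisfies
\[
\jac(\mathcal R)\nsubseteq\ann_{\mathcal R}\D_{\sg}(\mathcal R)
\]
and $2\depth\mathcal R_\p\geq\dim\mathcal R_\p-1$ for all primes $\p$. If $k$ is algebraically closed, the same holds for the completion of $\mathcal R$ at a suitable maximal ideal.
\end{theorem}
\begin{proof}
By Lemma \ref{props}(2), Proposition \ref{detect} applies to $R$ and $\Lambda$. Let $P$ and $W$ be the ring and complex that it provides. We claim that $\Delta\notin\ann_{R\otimes P}W$.

Suppose otherwise. Then some morphism $D_A\to\Lambda$ sends $\kappa(\eta)$ to $\Delta$. Multiply it by $\zeta^{-1}$, precompose with $D_0\to D_0\otimes_{A_0}A=D_A$, and follow with the map in Lemma \ref{props}(3). By Lemma \ref{props}(4), this gives a morphism $D_0\to R_0/JR_0$ in $\D(R_0)$ that sends $\theta$ to $\Delta$.

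Represent it by a homomorphism $F^0\to R_0/JR_0$ vanishing on the image of $F^{-1}$. Since $\theta$ and $\Delta$ are homogeneous of the same degree, we may replace this homomorphism by its component of degree zero. Lift that component to a homomorphism $F^0\to R_0$ of degree zero. The induced map $F^{-1}\to JR_0$ is zero, because $JR_0$ lives in degrees at least $N$. So we have a graded morphism $\phi\colon D_0\to R_0$. It sends $\theta$ to $\Delta$ exactly, as $\deg\Delta<N$.

Now $\omega_0$ is isomorphic to an ideal of the domain $R_0$, and $\h^0(\phi)$ agrees with $\iota$ on the nonzero element $\theta$. Hence $\h^0(\phi)=\iota$. This contradicts Lemma \ref{noext} and proves the claim.

By faithful flatness and \ref{ann}, $\Delta$ does not annihilate $W\otimes k$ in $\D_{\sg}(\mathcal R)$. On the other hand, $\mathcal R$ is the quotient of $(A\otimes P\otimes k)[y_1,\dots,y_{11}]$ by an ideal of height $11$ containing the $f_i$. So $\Delta\in\jac(\mathcal R)$.

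The map $R_0\to\mathcal R$ is flat with Cohen-Macaulay fibers. By Lemma \ref{R0}, either $\mathcal R_\p$ is Cohen-Macaulay, or $\dim\mathcal R_\p=\depth\mathcal R_\p+3$ and $\depth\mathcal R_\p\geq2$. The inequality on depths holds in both cases.

Finally, let $k$ be algebraically closed. Choose a maximal ideal at which $\Delta$ does not lie in the localization of $\ann_{\mathcal R}(W\otimes k)$, and complete there. By excellence, the completion is a normal domain with coefficient field $k$, and it is flat over $R_0$ with Cohen-Macaulay fibers. Its Jacobian ideal contains $\Delta$. By \ref{ann}, $\Delta$ does not annihilate its singularity category.
\end{proof}

\begin{remark}
The rings in Theorem \ref{optimal} have large dimension, which we have not computed. By \cite[Theorem 1.2]{IT}, a domain with the same failure must have dimension at least $3$, and a normal one dimension at least $5$. We do not know whether these dimensions are attained. Theorems \ref{t1} and \ref{t3} hold in every characteristic, but our proof of optimality uses characteristic zero, and we make no claim about optimality in positive characteristic.
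\end{remark}

\end{document}
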